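# A short proof of the Fréchet laws for the maximal local time of a random walk in a sparse random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziejska proved two annealed Fréchet limit theorems for the number of visits to the favourite site of a transient random walk in a moderately sparse random environment. In one the drift dominates, and in the other the sparsity does. We prove both by a single short argument. The occupation times are exactly the weighted squared moduli of a linear Gaussian recursion, so after taking square roots their dependence is controlled by the triangle inequality. The proof also removes the restriction to exponents below 2 and extends to the critical case between the two regimes.

## 1. Introduction

### The model and the theorem

Let $(\xi_j,\lambda_j)_{j\in\mathbb Z}$ be i.i.d. in $\{1,2,\dots\}\times(0,1]$. Put $\rho_j=(1-\lambda_j)/\lambda_j$, $S_0=0$ and $S_j-S_{j-1}=\xi_j$. The environment is $\omega_k=\lambda_{j+1}$ at a *marked* site $k=S_j$, and $\omega_k=1/2$ elsewhere. Given $\omega$, the walk $X$ starts at $0$ and steps from $k$ to $k+1$ with probability $\omega_k$, and to $k-1$ otherwise. We write $\mathbb P$ for the annealed law.

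Let $T_n$ be the hitting time of $n$, and set
$$L_k(n)=\#\{i\le T_n:X_i=k\},\qquad L^*(n)=\max_{k\le n}L_k(n).$$
Let $(\xi,\rho)$ be a further independent copy of $(\xi_1,\rho_1)$. We always assume
$$\mathbb E\xi<\infty,\qquad -\infty\le\mathbb E\log\rho<0. \tag{1}$$
Then $X_i\to+\infty$ almost surely [MRS, Theorem 3.1]. (If $\mathbb P(\rho=0)>0$ this is immediate, as there are infinitely many one-way sites on both sides.) The two regimes are as follows.

**(A)** For some $\alpha>0$ we have $\mathbb E\rho^\alpha=1$, and $\mathbb E\rho^\alpha\log^+\rho$, $\mathbb E\xi^\alpha$, $\mathbb E(\xi\rho)^\alpha$ are finite. The law of $\log\rho$ (as usual, given $\rho>0$) is non-arithmetic. Put $\gamma=\alpha$, $v(t)=t^{-\alpha}$ and $b_n=n^{1/\alpha}$.

**(B)** The variables $\xi$ and $\rho$ are independent, $v(t)=\mathbb P(\xi>t)$ is regularly varying with index $-\beta\le-1$, and $\mathbb E\rho^{\beta+\delta}<1$ for some $\delta>0$. Put $\gamma=\beta$ and choose $b_n$ with $nv(b_n)\to1$.

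In both cases $(b_n)$ is regularly varying with index $1/\gamma$, and $nv(xb_n)\to x^{-\gamma}$ for $x>0$.

To describe the constants, let $\Pi_0=1$, $\Pi_j=\rho_1\cdots\rho_j$ and $\kappa_j=(1+\rho_j)\vee 2\mathbf 1_{\{\xi_j>1\}}$. Define $\kappa$ likewise from $(\xi,\rho)$, and put
$$R=\sum_{j\ge1}\xi_j\Pi_j,\qquad \Psi_n=\max_{1\le j\le n}\kappa_j\Pi_{j-1},\qquad \Psi=\sup_n\Psi_n .$$
By (1), $\Pi_j$ almost surely decays exponentially. Hence $R<\infty$ and $\kappa_j\Pi_{j-1}\le 2\Pi_{j-1}+\Pi_j\to0$. In particular $\Psi_n=\Psi\in[1,\infty)$ for all large $n$. Splitting off the first term gives
$$R\overset d=\rho(R+\xi),\qquad \Psi\overset d=\kappa\vee\rho\Psi. \tag{2}$$
Finally, let $W$ be an independent complex Brownian motion, normalised by $\mathbb E|W(t)|^2=t$. For $m\ge0$ put
$$Y(m)=\max\Big\{2\max_{0\le t\le1}|W(t)|^2,\ \big((1+\rho)\vee m\rho\big)|W(1)|^2\Big\}.$$

**Theorem 1.** *Assume (1) and either (A) or (B). Then for every $x>0$,*
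$$\lim_{n\to\infty}\mathbb P\big(L^*(n)>xb_n\big)=1-\exp\Big(-\frac{c}{\mathbb E\xi}\,x^{-\gamma}\Big).$$
*The constant $c\in(0,\infty)$ is*
$$c=\Gamma(1+\alpha)\,C_R\,\mathbb E\big(\kappa^\alpha-(\rho\Psi)^\alpha\big)_+\ \text{ under (A)},\qquad c=\mathbb E\,Y(\Psi)^\beta\ \text{ under (B)},$$
*where $C_R=\lim_{t\to\infty}t^\alpha\,\mathbb P(R>t)$.*

### Previous results and what is new

For i.i.d. environments ($\xi\equiv1$) the Fréchet law is due to Dolgopyat and Goldsheid [DG]. Basrak and Kevei [BK] treat the most frequently crossed edges in that setting.

For sparse environments the theorem is due to Kołodziejska [K, Theorems 2.1 and 2.2]. She assumes in addition that $\alpha<2$ and $\mathbb E\xi^{\alpha+\delta}<\infty$ for some $\delta>0$ in (A), and that $\beta<2$ in (B). Hers is the only proof I know of. It passes through fourteen lemmas and propositions and works with a branching process, cut at its extinction times. Case (A) uses the threshold decomposition of [KKS], maximal inequalities for the branching process, and a tail theorem for perturbed random walks. Case (B) has a separate proof, using an invariance principle for local times, a division into long and short blocks, and Poisson convergence.

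**The main new contribution is the proof.** It treats both regimes together and needs none of those steps, nor any lemma of [K]. An exact Gaussian representation and the two triangle inequalities (5) and (6) replace them. As by-products, the additional assumptions above disappear, the constant in (A) is expressed through the environment alone, and we obtain a result for the critical case $\alpha=\beta$ (Section 4).

Several ideas are classical. Lemma 2 is a form of the Ray–Knight theorem [Kn, Ra] and rests on the crossing count of [KKS]. Devulder [De] used Ray–Knight theorems to study the maximal local time of a diffusion in a Brownian potential. Cutting a stationary sequence into groups and decomposing by the last exceedance is a standard method; see O'Brien [OB], and [HRRV] for extremes of random affine recursions. We prove everything we need of these ideas.

### The quoted tail estimates

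We quote only textbook facts about the tail of a single random variable; see also [BDM, Section 2.4 and Lemma B.5.1]. For $U\ge0$ write
$$[U]=\lim_{t\to\infty}\mathbb P(U>t)/v(t)$$
when the limit exists and is finite. In that case $n\mathbb P(U>xb_n)\to[U]x^{-\gamma}$.

Under (A) let $p=\alpha$. Under (B) fix $p\in(\beta,2\beta)$ with $p\le\beta+\delta$, and note that $\mathbb E\rho^\beta<1$ by Jensen's inequality. In both cases $\mathbb E\rho^p<\infty$.

**(T1)** *Let $D\ge0$ and $\mathbb ED^p<\infty$. Then $[D]=0$. If $U$ is independent of $D$, and $[U]>0$ or $U\equiv0$, then $[UD]=[U]\,\mathbb ED^\gamma$.*

Under (A) this is dominated convergence. Under (B) it is Markov's inequality and Breiman's lemma. That lemma says that $\mathbb P(UD>t)/\mathbb P(U>t)\to\mathbb ED^\gamma$ if the tail of $U$ is regularly varying with index $-\gamma$ and the independent factor $D$ has a finite moment of some order above $\gamma$.

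**(T2)** *The limit $[R]$ exists. It is positive unless $\rho\equiv0$, in which case $R\equiv0$.*

Under (A) this is the Kesten–Goldie theorem [Go, Theorem 4.1]: the conditions on $\rho$ in (A), together with $0<\mathbb E(\rho\xi)^\alpha<\infty$, imply that the solution of $R\overset d=\rho R+\rho\xi$ satisfies $t^\alpha\mathbb P(R>t)\to C_R\in(0,\infty)$.

Under (B) it is the Grincevičius–Grey theorem [Gr]: if the tail of $\rho\xi$ is regularly varying with index $-\beta$, $\mathbb E\rho^\beta<1$ and $\mathbb E\rho^p<\infty$ for some $p>\beta$, then $\mathbb P(R>t)\sim\mathbb P(\rho\xi>t)/(1-\mathbb E\rho^\beta)$. Here $[\rho\xi]=\mathbb E\rho^\beta$ by (T1).

## 2. Occupation times are squared Gaussians

Fix an environment in which the walk tends to $+\infty$, and a level $N\ge1$. Let the walk wait an independent mean-one exponential time before each step. Let $\ell_k$ be the total time it spends at $k$ before hitting $N$, so that $\ell_N=0$.

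A *standard complex Gaussian* $\zeta$ has density $\pi^{-1}e^{-|z|^2}$. Completing the square gives
$$\mathbb E\,e^{-s|z+\zeta|^2}=\frac1{1+s}\exp\Big(-\frac{s|z|^2}{1+s}\Big),\qquad s\ge0,\ z\in\mathbb C. \tag{3}$$

**Lemma 2.** *Let $\zeta_k$ be independent standard complex Gaussians, and define*
$$Z_N=0,\qquad Z_k=\sqrt{\frac{1-\omega_{k+1}}{\omega_{k+1}}}\;Z_{k+1}+\zeta_k\quad(0\le k<N).$$
*Then $(\omega_k\ell_k)_{0\le k\le N}$ has the same law as $(|Z_k|^2)_{0\le k\le N}$.*

*Proof.* Construct the walk from independent Poisson processes $C_k^+$ and $C_k^-$ of rates $\omega_k$ and $1-\omega_k$. The two clocks $C_k^\pm$ run only while the walk is at $k$, and a ring of $C_k^\pm$ sends it to $k\pm1$.

Let $0\le k<N$. Before reaching $N$, the walk jumps from $k$ to $k+1$ exactly once more than from $k+1$ to $k$. Its last jump from $k$ is to the right. Therefore
$$\ell_k\ \text{ is the time of ring number }\ 1+C^-_{k+1}(\ell_{k+1})\ \text{ of the clock }C_k^+ .$$
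By downward induction, $\ell_{k+1},\dots,\ell_N$ are functions of $(C_i^+)_{i\ge k+1}$ and $(C_i^-)_{i\ge k+2}$. They are thus independent of $(C_k^+,C_{k+1}^-)$.

Given these times, $\omega_k\ell_k$ is a sum of $1+J$ independent mean-one exponentials, where $J$ is Poisson with mean $a=(1-\omega_{k+1})\ell_{k+1}$. Its conditional Laplace transform is
$$\mathbb E(1+s)^{-1-J}=(1+s)^{-1}e^{-as/(1+s)}.$$
This is (3) with $|z|^2=a$. So the two sequences, read downwards from $N$, are Markov chains with the same initial state and the same transition kernels. ∎

Now take $N=S_n$ and read the sites $S_n-1,\dots,0$ in that order. They form $n$ i.i.d. blocks, which we renumber in the order of reading. A block with parameters $(\xi,\rho)$ consists of $\xi-1$ sites with $1/\omega_k=2$, followed by one marked site with $1/\omega_k=1+\rho$. Within a block, $Z$ is a Gaussian random walk. On leaving the block it is multiplied by $\sqrt\rho$.

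Accordingly, attach to the $j$-th block an independent copy $W_j$ of $W$ and the norm
$$\|f\|_j=\max\Big\{\sqrt2\,|f(1)|,\ \dots,\ \sqrt2\,|f(\xi_j-1)|,\ \sqrt{1+\rho_j}\,|f(\xi_j)|\Big\}.$$
The constant function $1$ has $\|1\|_j^2=\kappa_j$. Starting from $G_0=z\in\mathbb C$, define
$$G_j=\sqrt{\rho_j}\,\big(G_{j-1}+W_j(\xi_j)\big),\qquad H_j=\|G_{j-1}+W_j\|_j,\qquad Q_n(z)=\max_{1\le j\le n}H_j .$$
Lemma 2 says that, under the annealed law, $\max_{0\le k<S_n}\sqrt{\ell_k}\overset d=Q_n(0)$.

**Lemma 3.** *The limit in Theorem 1 follows from*
$$\mathbb P\big(Q_n(0)^2\le xb_n\big)\to e^{-cx^{-\gamma}}\qquad\text{for all }x>0. \tag{4}$$

*Proof.* Given the discrete path, $\ell_k$ is a sum of $l=L_k(N)\ge1$ independent mean-one exponentials, for each $0\le k<N$. The Chernoff exponent of such a sum at a level $s>0$, on either side of the mean, is
$$s-l-l\log(s/l)\ \ge\ (\sqrt s-\sqrt l)^2,$$
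because $\log y\le2(\sqrt y-1)$. So $|\sqrt{\ell_k}-\sqrt{L_k(N)}|>t$ with probability at most $2e^{-t^2}$. With probability at least $1-2/N$, all $N$ of these differences are therefore at most $\sqrt{2\log N}$.

Take $N=S_n$, so that $\log N=o(b_n)$ almost surely. The total number of visits to negative sites is finite, and $L_N(N)=1$. Hence (4) holds with $L^*(S_n)$ in place of $Q_n(0)^2$. By regular variation of $b_n$,
$$\mathbb P\big(L^*(S_{\lfloor sn\rfloor})\le xb_n\big)\to e^{-scx^{-\gamma}}\qquad(s>0).$$
If $s<1/\mathbb E\xi<s'$, then almost surely $S_{\lfloor sn\rfloor}\le n\le S_{\lfloor s'n\rfloor}$ for large $n$. As $L^*$ is nondecreasing, letting $s,s'\to1/\mathbb E\xi$ finishes the proof. ∎

## 3. The maximum of the Gaussian recursion

The recursion is linear: starting from $z$ instead of $0$ adds $z\sqrt{\Pi_j}$ to $G_j$. Since $\max_{j\le n}\|z\sqrt{\Pi_{j-1}}\|_j=|z|\sqrt{\Psi_n}$, the triangle inequality gives
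$$|Q_n(z)-Q_n(z')|\le|z-z'|\sqrt{\Psi_n}, \tag{5}$$
$$\big|\,Q_n(z)-|z|\sqrt{\Psi_n}\,\big|\le Q_n(0). \tag{6}$$
By (5), restarting the recursion costs little. Inequality (6) describes what follows a large value.

From now on take $G_0=\sqrt{R_0}\,\zeta$. Here $R_0\overset d=R$ and the standard complex Gaussian $\zeta$ are independent of each other and of the blocks. Given $(R_0,\xi_1,\rho_1)$, the variable $G_1$ is a centred complex Gaussian with variance $\rho_1(R_0+\xi_1)$. By (2), $G_1\overset d=G_0$, so the sequence $(H_j)$ is stationary.

Write $Q_n=Q_n(G_0)$. By (5),
$$\sup_n|Q_n-Q_n(0)|\le|G_0|\sqrt\Psi<\infty. \tag{7}$$
Since $|\zeta|^2$ is a mean-one exponential, (T1) and (T2) give
$$g:=\big[\,|G_0|^2\,\big]=\Gamma(1+\gamma)\,[R].$$

### Step 1. One block

Put $w(m)=0$ under (A) and $w(m)=\mathbb EY(m)^\beta$ under (B). We claim that for every $m\ge0$,
$$\big[\,H_1^2\vee m|G_1|^2\,\big]=g\,\mathbb E(\kappa\vee m\rho)^\gamma+w(m). \tag{8}$$

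In this step we drop the index $1$ from $\xi_1,\rho_1,\kappa_1$. Let $\|\cdot\|$ be the norm $\|\cdot\|_1$ with $1+\rho$ replaced by $(1+\rho)\vee m\rho$. Then $H_1^2\vee m|G_1|^2=\|G_0+W_1\|^2$. Set
$$K=\kappa\vee m\rho,\qquad U=\|G_0\|^2=K|G_0|^2,\qquad V=\|W_1\|^2 .$$
By Brownian scaling we may write $W_1(t)=\sqrt\xi\,W(t/\xi)$, with $W$ independent of $(\xi,\rho,G_0)$. Then $V=\xi Y_\xi$, where $Y_N$ is defined like $Y=Y(m)$ but with $t$ restricted to $\{i/N:0\le i<N\}$. Clearly $Y_N\le Y$, and $Y_N\to Y$ almost surely. Also
$$K\le(2+m)(1+\rho),\qquad Y\le(2+m)(1+\rho)\max_{t\le1}|W(t)|^2,$$
and the last maximum has all moments. By (T1), $[U]=g\,\mathbb EK^\gamma$. We next check that
$$[V]=w(m),\qquad[U\wedge V]=0. \tag{9}$$

*Under (A)* we have $\mathbb EV^\alpha<\infty$, so both statements follow from (T1).

*Under (B)*, $\xi$ is independent of $(\rho,W)$. We have $V\le\xi Y$, and $[\xi Y]=\mathbb EY^\beta$ by (T1). Since $Y_N\to Y>0$, regular variation gives
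$$\mathbb P(\xi Y_\xi>t\mid\rho,W)/v(t)\to Y^\beta\quad\text{almost surely},$$
so Fatou's lemma supplies the matching lower bound. Thus $[V]=\mathbb EY^\beta$. Further,
$$U\wedge V\le\sqrt{UV}\le|G_0|\cdot\sqrt\xi\cdot\sqrt{KY}.$$
The three factors are independent. Each has a finite $p$-th moment, because $p/2<\beta$ and $\mathbb E\rho^p<\infty$. Hence $[U\wedge V]=0$.

By (9) and inclusion–exclusion, $[U\vee V]=[U]+[V]$. By the triangle inequality,
$$\big|\,\|G_0+W_1\|-\sqrt{U\vee V}\,\big|\le\sqrt{U\wedge V}.$$
For every $\varepsilon>0$, the right side exceeds $\varepsilon\sqrt t$ with probability $o(v(t))$. As $v$ is regularly varying, (8) follows.

Now fix $x>0$, put $u=u_n=\sqrt{xb_n}$, and define
$$f_n(m)=n\,\mathbb P\big(H_1>u,\ m|G_1|^2\le u^2\big).$$
This equals $n\mathbb P(H_1^2\vee m|G_1|^2>u^2)-n\mathbb P(m|G_1|^2>u^2)$. So (8) gives
$$f_n(m)\to\varphi(m)\,x^{-\gamma},\qquad \varphi(m):=g\,\mathbb E(\kappa\vee m\rho)^\gamma-g\,m^\gamma+w(m). \tag{10}$$
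The functions $f_n$ are uniformly bounded, since $0\le f_n\le f_n(0)$. Hence $\varphi$ is bounded and nonnegative. It is continuous by dominated convergence. We shall prove (4) with
$$c:=\mathbb E\varphi(\Psi)<\infty,$$
and identify this constant in Step 4.

### Step 2. A short stretch of blocks

We claim that
$$\frac nr\,\mathbb P(Q_r>u)\to cx^{-\gamma}\qquad\text{whenever }r=r_n\to\infty\text{ and }r=o(n). \tag{11}$$

Let $q_j=\mathbb P(H_1>u;\ H_2,\dots,H_{j+1}\le u)$, with $q_0=\mathbb P(H_1>u)$. Decompose $\{Q_r>u\}$ according to the last $i\le r$ with $H_i>u$. By stationarity,
$$\frac nr\,\mathbb P(Q_r>u)=\frac1r\sum_{j=0}^{r-1}nq_j=\int_0^1nq_{\lfloor rs\rfloor}\,ds .$$
The integrand is at most $f_n(0)=O(1)$. So it suffices to prove that $nq_j\to cx^{-\gamma}$ whenever $j=j_n\to\infty$ and $j=o(n)$.

Use primes for quantities built from the blocks $2,3,\dots$. These blocks generate a $\sigma$-field $\mathcal F'$ independent of $(H_1,G_1)$, and $\max(H_2,\dots,H_{j+1})=Q_j'(G_1)$.

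For any $\varepsilon>0$, (8) with $m=0$ gives
$$\mathbb P(Q_j>\varepsilon u)\le j\,\mathbb P(H_1>\varepsilon u)=O(j/n)\to0 .$$
By (7), $Q_j(0)/u\to0$ in probability as well. So for fixed $\varepsilon\in(0,1)$ the event
$$E_n=\{Q_j'(0)\le\varepsilon u,\ \Psi_j'=\Psi'\}\in\mathcal F'$$
has probability tending to $1$. On $E_n$, inequality (6) puts $Q_j'(G_1)$ within $\varepsilon u$ of $|G_1|\sqrt{\Psi'}$. Therefore, on $E_n$,
$$f_n\Big(\frac{\Psi'}{(1-\varepsilon)^2}\Big)\ \le\ n\,\mathbb P\big(H_1>u,\ Q_j'(G_1)\le u\ \big|\ \mathcal F'\big)\ \le\ f_n\Big(\frac{\Psi'}{(1+\varepsilon)^2}\Big).$$
All three terms are everywhere at most $f_n(0)=O(1)$, so $E_n^c$ contributes $o(1)$ to their expectations. By (10) and bounded convergence,
$$x^{-\gamma}\,\mathbb E\varphi\Big(\frac{\Psi}{(1-\varepsilon)^2}\Big)\le\liminf_n nq_j\le\limsup_n nq_j\le x^{-\gamma}\,\mathbb E\varphi\Big(\frac{\Psi}{(1+\varepsilon)^2}\Big).$$
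Letting $\varepsilon\to0$ proves (11).

### Step 3. All the blocks

Let $t_n=b_n^{1/4}$. Since $|G_0|\sqrt\Psi$ is finite, we can choose integers $k=k_n\to\infty$ so slowly that
$$k=o(n),\qquad k\,\mathbb P\big(|G_0|\sqrt\Psi>t_n\big)\to0 .$$
Cut the blocks $1,\dots,n$ into $k$ consecutive groups, of sizes $r_1,\dots,r_k\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$. At the start of each group, replace the current value of $G$ by a fresh independent copy of $G_0$. Let $\widetilde Q_n$ be the resulting maximum.

The new group maxima are independent, with the laws of $Q_{r_1},\dots,Q_{r_k}$. By (11),
$$\mathbb P(\widetilde Q_n\le u)=\prod_{i=1}^k\big(1-\mathbb P(Q_{r_i}>u)\big)=\Big(1-\frac{cx^{-\gamma}+o(1)}k\Big)^k\to e^{-cx^{-\gamma}} .$$

In each group, the starting value in the original stationary recursion and the fresh starting value both have the law of $G_0$. Both are independent of that group's blocks. Applying (5) to each group gives
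$$\mathbb P\big(|Q_n-\widetilde Q_n|>2t_n\big)\le2k\,\mathbb P\big(|G_0|\sqrt\Psi>t_n\big)\to0 .$$
Together with (7), this shows that $(Q_n(0)-\widetilde Q_n)/\sqrt{b_n}\to0$ in probability. Since $x>0$ was arbitrary, (4) follows.

### Step 4. The constant

*Under (A)* we have $m^\alpha=\mathbb E(m\rho)^\alpha$, so $\varphi(m)=g\,\mathbb E(\kappa^\alpha-(m\rho)^\alpha)_+$. This gives the stated formula for $c$.

If $c=0$, then $\kappa\le\rho\Psi$ almost surely. Applying this to each shift of the environment, every term of the sequence $(\kappa_j\Pi_{j-1})_{j\ge1}$ would be at most the supremum of the later terms. But the sequence starts at $\kappa_1\ge1$ and tends to $0$, so it has a last maximal term. Hence $c>0$.

*Under (B)* we have $\mathbb E\Psi^\beta\le\mathbb E\kappa^\beta\sum_{j\ge0}(\mathbb E\rho^\beta)^j<\infty$. By (2), the two terms of $\mathbb E\varphi(\Psi)$ that contain $g$ cancel. So $c=\mathbb Ew(\Psi)=\mathbb EY(\Psi)^\beta>0$.

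With Lemma 3, this completes the proof of Theorem 1. ∎

## 4. A by-product: the critical case

This section is not needed for Theorem 1. Suppose that $\mathbb E\rho^\alpha=1$ and that the tail of $\xi$ is regularly varying with index $-\alpha$, for the same $\alpha$. Neither theorem of [K] applies. Our hypothesis (A) permits this when $\mathbb E\xi^\alpha<\infty$. The same proof also handles an infinite moment.

**Corollary 4.** *Assume (1), and let $\xi$ and $\rho$ be independent. Suppose that $\mathbb E\rho^\alpha=1$, that $\mathbb E\rho^p<\infty$ for some $p>\alpha$, and that $\log\rho$ given $\rho>0$ is non-arithmetic. Suppose also that $\mathbb P(\xi>t)$ is regularly varying with index $-\alpha$ and $\mathbb E\xi^\alpha=\infty$. Put*
$$v(t)=\frac{t^{-\alpha}}{\mathbb E\rho^\alpha\log\rho}\int_0^ts^{\alpha-1}\,\mathbb P(\rho\xi>s)\,ds,$$
*and choose $b_n$ with $nv(b_n)\to1$. Then the limit in Theorem 1 holds with $\gamma=\alpha$ and $c=\Gamma(1+\alpha)\,\mathbb E(\kappa^\alpha-(\rho\Psi)^\alpha)_+$.*

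*Proof.* By Breiman's lemma, $\mathbb P(\rho\xi>t)\sim\mathbb P(\xi>t)$, so this tail is regularly varying with index $-\alpha$. Also $\mathbb E(\rho\xi)^\alpha=\infty$, and $\mathbb E\rho^\eta(\rho\xi)^{\alpha-\eta}<\infty$ for $0<\eta<\alpha$. Under these conditions and those on $\rho$, Damek and Kołodziejek [DK, Theorem 1.1] prove that $\mathbb P(R>t)\sim v(t)$. Thus (T2) holds with $[R]=1$.

By Karamata's theorem [BGT, Proposition 1.5.9a], $v$ is regularly varying with index $-\alpha$, and $\mathbb P(\xi>t)=o(v(t))$. Fact (T1) holds as under (B). In Step 1, Breiman's lemma gives
$$\mathbb P(V>t)\le\mathbb P(\xi Y>t)=O(\mathbb P(\xi>t))=o(v(t)).$$
So (9) holds with $w=0$. The rest of the proof for (A) applies unchanged. ∎
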